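# A short proof of the integral formula for Zhou numbers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bao, Guan, Mi and Yuan expressed the relative type of a plurisubharmonic function with respect to a Zhou weight as a limit of averages over sublevel sets. Their proof uses the strong openness theorem, a sharp $\bar\partial$-estimate, and a differentiability theory of Tian functions. We give a short proof of the full theorem whose only substantial input is the original Ohsawa–Takegoshi theorem, with no control of its constant. One application of that theorem on a Hartogs domain gives both strong openness and the required volume bound. The formula then follows from a pointwise inequality.

## 1. Introduction

We work near the origin $o\in\mathbb C^n$. Plurisubharmonic (psh) functions are assumed not identically $-\infty$, so their polar sets have Lebesgue measure zero. Call a measure *admissible* if it is finite near $o$ and has the form
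$$d\mu=|f|^2e^{-2\varphi}\,d\lambda ,$$
where $f=(f_1,\dots,f_m)$ is holomorphic, $\varphi$ is psh and $\lambda$ is Lebesgue measure. Write $L^1_o(\mu)$ for the functions that are $\mu$-integrable on some neighbourhood of $o$.

Following [2], a psh function $\Phi$ is a *local Zhou weight* for $\mu$ if:

- **(Z1)** $|z|^{2N}e^{-2\Phi}\in L^1_o(\mu)$ for some integer $N\ge1$;
- **(Z2)** $e^{-2\Phi}\notin L^1_o(\mu)$;
- **(Z3)** if $u$ is psh, $u\ge\Phi+O(1)$ and $e^{-2u}\notin L^1_o(\mu)$, then $u=\Phi+O(1)$ near $o$.

The *Zhou number* of a psh function $\psi$ is its relative type
$$\sigma(\psi,\Phi)=\sup\{b\ge0:\ \psi\le b\Phi+O(1)\text{ near }o\}.$$

**Theorem 1** (Bao–Guan–Mi–Yuan [2, Theorem 1.6]). *Let $\Phi$ be a local Zhou weight for an admissible measure $\mu$. Let $U$ be a sufficiently small neighbourhood of $o$, and put $S_t=U\cap\{\Phi<-t\}$. Then, for every psh function $\psi$ near $o$,*
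$$\sigma(\psi,\Phi)=\lim_{t\to+\infty}\frac{1}{t\,\mu(S_t)}\int_{S_t}(-\psi)\,d\mu .$$

We will see that the sets $S_t$ have positive measure and shrink to $o$. Thus the quotient makes sense for large $t$, and $U$ does not depend on $\psi$. In the excluded case $\psi\equiv-\infty$, both sides are $+\infty$.

### Previous proofs

The proof in [2] has four ingredients:

1. The strong openness theorem of Guan and Zhou [9].
2. The bound $\mu(S_t)\ge ce^{-2t}$, which goes back to Guan and Zhou [10]. In [2] it is derived from a sharp $\bar\partial$-estimate with cut-off functions [8].
3. A study of the concave *Tian function* $s\mapsto\sup\{c:e^{2s\psi-2c\Phi}\in L^1_o(\mu)\}$, showing that its derivative at $0$ exists and equals $\sigma(\psi,\Phi)$ [2, §§3–4].
4. Two applications of Jensen's inequality, which place the limiting averages between the one-sided derivatives of that function.

The most recent proof I know is in the same authors' 2026 extension to singular spaces [3], and it follows the same route. Strong openness itself has several other proofs [1, 11, 12, 14], including recent ones by Takakura [16] and Chen [6].

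### What is new

The contribution is the proof, which simplifies the argument in two independent ways.

- **Ingredients 1 and 2 are proved together** in Section 2, by extending one function from a hyperplane and reading off its Laurent coefficients. The statements are due to Guan and Zhou. To my knowledge this derivation is new. It uses no cut-off functions, regularization, optimal constants, variation of Bergman kernels or induction on dimension.
- **Ingredients 3 and 4 are eliminated.** The pointwise inequality (5) in Section 3 replaces them. It applies to every $\psi$, including those with Lelong number zero.

Section 4 gives two by-products. The formula holds in the stronger sense of convergence of all moments. Also, its main application, that Zhou numbers define valuations, needs no $L^2$ theory at all.

### Tools and borrowed ideas

Besides basic facts about holomorphic and psh functions, we use two results.

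**Ohsawa–Takegoshi theorem** [15]. *Let $\Omega\subset\mathbb C^{n+1}$ be a bounded pseudoconvex domain, $H$ a complex affine hyperplane, and $\varphi$ a psh function on $\Omega$. Every holomorphic function $g$ on $\Omega\cap H$ with $\int_{\Omega\cap H}|g|^2e^{-2\varphi}<\infty$ has a holomorphic extension $F$ to $\Omega$ with*
$$\int_\Omega|F|^2e^{-2\varphi}\le C\int_{\Omega\cap H}|g|^2e^{-2\varphi}.$$
*The constant $C$ depends only on $n$ and an upper bound for the diameter of $\Omega$.*

**Krull's intersection theorem.** *Every ideal $J$ of the local ring $(\mathcal O_o,\mathfrak m)$ of holomorphic germs satisfies $J=\bigcap_{d\ge1}(J+\mathfrak m^d)$.*

Several ideas below come from earlier work. Viewing sublevel sets as fibres of a pseudoconvex domain is familiar from the methods of Berndtsson [4] and Berndtsson–Lempert [5]. Bao and Guan [1] combined this with linear functionals that annihilate an ideal, using optimal $L^2$ extension. Deducing openness from a uniform volume bound follows [10]. Expansion in the fibre variable of a Hartogs domain is classical; see [13]. The competitor $\max\{\Phi,\psi/b\}$ is used in [2]. Step 1 of Section 3 is also from [2], where it rests on an inequality from [7].

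## 2. One lemma

**Lemma 2.** *Let $\mu$ be admissible, and let $u,v$ be psh near $o$. The following are equivalent.*

- **(a)** *$e^{-2u}\notin L^1_o(\mu)$.*
- **(b)** *$e^{-2(u+\varepsilon v)}\notin L^1_o(\mu)$ for every $\varepsilon>0$.*
- **(c)** *$\liminf_{t\to\infty}e^{2t}\mu(B\cap\{u<-t\})>0$ for every sufficiently small ball $B$ centred at $o$.*

Here (b)⇒(a) is strong openness, and (a)⇒(c) is the volume bound.

*Proof.* Since $v$ is bounded above near $o$, (a) implies (b). If $e^{-2u}$ is $\mu$-integrable on $B$, then
$$e^{2t}\mu(B\cap\{u<-t\})\le\int_{B\cap\{u<-t\}}e^{-2u}\,d\mu\longrightarrow0 .$$
So (c) implies (a).

Assume (b). Let $B$ be a ball centred at $o$, of radius less than $1$, such that all the data are defined near $\overline B$ and $\mu(B)<\infty$. Subtracting constants, we may assume that $\varphi,u,v<0$ on $B$. Replacing $v$ by $v+\log|z|$ preserves (b), so we may also assume that $v(o)=-\infty$.

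*A functional.* The ideals
$$J_\varepsilon=\{G\in\mathcal O_o:\ |G|^2e^{-2(\varphi+u+\varepsilon v)}\in L^1_o(\lambda)\}$$
increase as $\varepsilon\downarrow0$, so their union $J$ is an ideal. By (b), some component $g$ of $f$ lies outside $J$. By Krull's theorem, $g\notin J+\mathfrak m^d$ for some $d$. Choose a linear form $\xi$ on $\mathcal O_o$ with
$$\xi(g)=1,\qquad \xi(J+\mathfrak m^d)=0 .$$
Since $\xi$ vanishes on $\mathfrak m^d$, it is a finite linear combination of derivatives at $o$. By Cauchy's estimates, it is continuous under uniform convergence near $o$, and there is a constant $A$ with
$$|\xi(G)|\le A\|G\|_{L^2(B)}\qquad\text{for all }G\in\mathcal O(B).$$

*An extension.* Fix $\varepsilon>0$ and $0<r\le\frac12$. Put
$$h=u+\varepsilon v,\qquad V=\mu(B\cap\{h<\log r\}),$$
$$\Omega=\{(z,w)\in B\times\mathbb C:\ e^{h(z)}<|w|<2\}.$$
The domain $\Omega$ is pseudoconvex, because it is the set where the psh function $h(z)-\log|w|$ is negative in $B\times\{0<|w|<2\}$. Its slice by the hyperplane $w=r$ is $B\cap\{h<\log r\}$, an open neighbourhood of $o$. The Ohsawa–Takegoshi theorem gives $F\in\mathcal O(\Omega)$ with $F(z,r)=g(z)$ on this slice and
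$$\int_\Omega|F|^2e^{-2\varphi(z)}\le CV,$$
where $C$ is independent of $\varepsilon$ and $r$.

*The Laurent coefficients.* Each fibre of $\Omega$ over $B$ is an annulus containing $\{1<|w|<2\}$. Hence
$$F(z,w)=\sum_{k\in\mathbb Z}F_k(z)w^k,\qquad F_k(z)=\frac1{2\pi i}\int_{|w|=3/2}\frac{F(z,w)}{w^{k+1}}\,dw,$$
with $F_k\in\mathcal O(B)$ and locally uniform convergence on $\Omega$. Parseval's identity on circles gives
$$\sum_{k\in\mathbb Z}\int_B|F_k|^2e^{-2\varphi}m_k\,d\lambda\le CV,\qquad m_k(z)=\int_{e^{h(z)}<|w|<2}|w|^{2k}\,d\lambda(w).\tag{1}$$
Put $a_k=\int_{1<|w|<2}|w|^{2k}\,d\lambda(w)$. There are two cases.

- If $k\le-2$, integrating only over $e^h<|w|<2e^h$ gives $m_k\ge a_ke^{(2k+2)h}\ge a_ke^{-2h}$ almost everywhere. By (1), $F_k\in J_\varepsilon$, so $\xi(F_k)=0$.
- If $k\ge-1$, then $m_k\ge a_k\ge a_{-1}=2\pi\log2>1$. By (1) and $\varphi<0$, we get $|\xi(F_k)|\le A\sqrt{CV}$.

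Apply $\xi$ to the series $g=\sum_kF_kr^k$, which converges uniformly near $o$:
$$1=\sum_{k\ge-1}\xi(F_k)r^k\le A\sqrt{CV}\sum_{k\ge-1}r^k\le\frac{2A\sqrt{CV}}{r}.$$
Thus $V\ge r^2/(4A^2C)$. Taking $r=e^{-t-1}$, we obtain
$$\mu\big(B\cap\{u+\varepsilon v<-t-1\}\big)\ge c\,e^{-2t}\qquad(t\ge0),\tag{2}$$
with $c>0$ independent of $\varepsilon$ and $t$.

As $\varepsilon\downarrow0$, the sets in (2) decrease, and their intersection lies in $\{u<-t\}\cup\{v=-\infty\}$. Since $\mu(B)<\infty$ and $\{v=-\infty\}$ is a null set, it follows that $\mu(B\cap\{u<-t\})\ge ce^{-2t}$. This proves (c). ∎

## 3. Proof of Theorem 1

Write $\sigma=\sigma(\psi,\Phi)$.

**Step 1: the sets $S_t$.** The measure $|z|^{2N}\mu$ is admissible: use the vector of all products $z_{i_1}\cdots z_{i_N}f_j$. Apply Lemma 2 to this measure with $u=v=\Phi$. By (Z1), there is $\delta>0$ such that
$$|z|^{2N}e^{-2(1+\delta)\Phi}\in L^1_o(\mu).$$
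Put $\Phi'=\max\{\Phi,\frac N\delta\log|z|\}$. Wherever $\Phi'\ne\Phi$ we have $|z|^{2N}e^{-2\delta\Phi}\ge1$, so
$$e^{-2\Phi}\le e^{-2\Phi'}+|z|^{2N}e^{-2(1+\delta)\Phi}.$$
By (Z2), $e^{-2\Phi'}\notin L^1_o(\mu)$. Then (Z3) gives $\Phi\ge\frac N\delta\log|z|+O(1)$ near $o$.

Let $U$ be any neighbourhood of $o$ on which this bound holds and $\mu$ is finite. Then $S_t$ lies in any prescribed neighbourhood of $o$ once $t$ is large. Moreover, (Z2) and Lemma 2 give $c>0$ such that
$$\mu(S_t)\ge ce^{-2t}\qquad\text{for large }t.\tag{3}$$

**Step 2: the lower bound.** Suppose that $b\ge0$ and $\psi\le b\Phi+O(1)$ near $o$. For large $t$,
$$-\psi\ge bt-O(1)\qquad\text{on }S_t.\tag{4}$$
Average over $S_t$, divide by $t$, and take the supremum over such $b$. This gives
$$\liminf_{t\to\infty}\frac1{t\,\mu(S_t)}\int_{S_t}(-\psi)\,d\mu\ge\sigma .$$

**Step 3: the upper bound.** Let $b>\sigma$, and put $u=\max\{\Phi,\psi/b\}$. Then $u\ge\Phi$, but $u-\Phi$ is unbounded near $o$ by the definition of $\sigma$. So $e^{-2u}\in L^1_o(\mu)$ by (Z3). By Lemma 2, there are $\varepsilon>0$ and a neighbourhood $W$ of $o$ with
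$$K:=\int_We^{-2(u+\varepsilon\psi)}\,d\mu<\infty .$$
For large $t$ we have $S_t\subset W$, and
$$-\psi\le bt+\frac{e^{-2t}}{2\varepsilon}\,e^{-2(u+\varepsilon\psi)}\qquad\text{on }S_t.\tag{5}$$
Indeed, (5) is clear where $-\psi\le bt$. At every other point of $S_t$, both $\Phi$ and $\psi/b$ are less than $-t$. There $e^{-2t-2u}\ge1$, and (5) follows from $x\le e^{2\varepsilon x}/(2\varepsilon)$ with $x=-\psi$.

Integrating (5) and using (3), we get
$$\frac1{t\,\mu(S_t)}\int_{S_t}(-\psi)\,d\mu\le b+\frac{K}{2\varepsilon c\,t}.$$
Let $t\to\infty$ and then $b\downarrow\sigma$. Together with Step 2, this proves Theorem 1. ∎

## 4. Two by-products

The same argument shows that $-\psi/t$ concentrates at $\sigma$.

**Corollary 3.** *In the setting of Theorem 1, $\sigma=\sigma(\psi,\Phi)$ is finite, and for every $0<q<\infty$,*
$$\lim_{t\to\infty}\frac1{\mu(S_t)}\int_{S_t}\Big|\frac{-\psi}{t}-\sigma\Big|^q\,d\mu=0 .$$

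*Proof.* Lemma 2 with $u=0$ and $v=\psi$ gives $e^{-2\delta\psi}\in L^1_o(\mu)$ for some $\delta>0$. By (Z2), $\sigma\le1/\delta$.

Fix $\eta>0$, take $b=\sigma+\eta$ in Step 3, and let $E_t=S_t\cap\{-\psi>bt\}$. By (4), for large $t$ the integrand is at most $\eta^q$ on $S_t\setminus E_t$. On $E_t$ it is at most
$$t^{-q}|\psi|^q\le C_{q,\varepsilon}\,t^{-q}e^{-2\varepsilon\psi}\le C_{q,\varepsilon}\,t^{-q}e^{-2t}e^{-2(u+\varepsilon\psi)}.$$
By (3), the average over $S_t$ is therefore at most $\eta^q+C_{q,\varepsilon}K/(ct^q)$. Let $t\to\infty$ and then $\eta\to0$. ∎

In [2], the additivity of Zhou numbers is deduced from Theorem 1. It also follows directly from the definition, without Lemma 2.

**Proposition 4.** *If $\Phi$ satisfies (Z2) and (Z3), then for all psh $\psi_1,\psi_2$,*
$$\sigma(\psi_1+\psi_2,\Phi)=\sigma(\psi_1,\Phi)+\sigma(\psi_2,\Phi).$$

*Proof.* The inequality $\ge$ is immediate. If it were strict, we could choose $b_i>\sigma(\psi_i,\Phi)$ with $\psi_1+\psi_2\le(b_1+b_2)\Phi+O(1)$. After subtracting a constant from $\psi_1$, we may drop the $O(1)$.

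Then at each point near $o$ we have $\psi_i\le b_i\Phi$ for at least one $i$. So at each point $\Phi$ equals one of the functions $u_i=\max\{\Phi,\psi_i/b_i\}$, and
$$e^{-2\Phi}\le e^{-2u_1}+e^{-2u_2}.$$
Both terms on the right lie in $L^1_o(\mu)$ by (Z3). This contradicts (Z2). ∎

The identity $\sigma(\max\{\psi_1,\psi_2\},\Phi)=\min_i\sigma(\psi_i,\Phi)$ is immediate from the definition. Since $|G_1+G_2|\le2\max\{|G_1|,|G_2|\}$, we recover the conclusion of [2] that $G\mapsto\sigma(\log|G|,\Phi)$ is a valuation on $\mathcal O_o$ for every local Zhou weight $\Phi$.
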